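\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GL}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\FReal}{\mathrm{FReal}}
\newcommand{\pad}{\mathit{pad}}
\newcommand{\cur}{\mathit{cur}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\base}{\mathit{base}}
\newcommand{\relay}{\mathit{relay}}
\newcommand{\legal}{\mathit{legal}}
\newcommand{\good}{\mathit{good}}
\newcommand{\on}{\mathit{on}}

\title{Distributed Synthesis with External Specifications Has No Decidability Criterion}
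\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In distributed synthesis, we construct processes that communicate over a given architecture and jointly satisfy a specification. When the specification may constrain the communication channels, the information-fork criterion tells which architectures have a decidable synthesis problem. In the original problem of Pnueli and Rosner, the specification is {\em external}: it relates inputs to outputs, and the use of the channels is left to the synthesizer. For this problem, the classification of the decidable architectures has remained open.

We prove that no effective classification exists. Given a set of Wang tiles, we construct an acyclic architecture with Boolean signals whose LTL realizability problem is decidable iff the tiles tile the plane, and whose finite-state realizability problem is decidable iff they tile it periodically. Thus, the decidable architectures cannot even be enumerated. When delays are allowed, this holds already for well-connected architectures.

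We also show that the difficulty lies in the widths of the channels. An acyclic point-to-point topology is decidable for all choices of widths iff it has a single input process and its output processes form a chain of dominators. Along the way, we prove that synthesis with guided environments becomes undecidable when the number of programs is bounded.
\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{istributed} synthesis starts with a specification and an {\em architecture}, which lists the processes of a system and the signals that each of them reads and writes. The task is to find strategies for the processes that together satisfy the specification on all input sequences. Pnueli and Rosner \cite{PR90} showed that for linear temporal logic (LTL) the problem is undecidable for two isolated processes and decidable for pipelines. This raised the basic question of the area: {\em for which architectures is synthesis decidable?}

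The answer depends on what a specification may say. A {\em total\/} specification may refer to all signals, including the wires between the processes. For total specifications, Kupferman and Vardi found further decidable architectures \cite{KV01}, and Finkbeiner and Schewe completed the picture: synthesis is decidable iff the architecture has no {\em information fork}, which can be checked in polynomial time \cite{FS05}. A total specification, however, can disable a wire by requiring it to be constant. An {\em external\/} specification, as in \cite{PR90}, refers only to inputs and outputs. The communication protocol is then part of what is synthesized, and the processes may overcome a fork by sharing what they know.

The distinction arises naturally in {\em synthesis with guided environments\/} (SGE), introduced by Kupferman and Leshkowitz \cite{KL25}. There, a system sends programs to an environment, which runs them on inputs that the system cannot see. The specification says nothing about the programs, and the channel that carries them is as wide as needed. This is why SGE corresponds to an architecture with no fork. The authors of \cite{KL25} propose to bound the number of programs. Doing so fixes the width of the channel, and leads back to distributed synthesis with external specifications.

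The closest earlier work is that of Gastin, Sznajder, and Zeitoun \cite{GSZ09}. They classify the {\em uniformly well-connected\/} architectures, in which one routing delivers to every output all the inputs that are connected to it. Such an architecture is decidable iff these sets of inputs form a chain. They also show that this criterion fails for {\em well-connected\/} architectures, where the routing may depend on the output, and they leave the general classification open. Other lines of work change the problem. They consider local specifications \cite{MT01}, information hierarchies that vary over time \cite{BMV18}, or unbounded messages over unreliable links, for which the case of two processes has recently been classified \cite{BBF26}.

We prove that the classification problem for external specifications has no effective solution. From a set $D$ of Wang tiles we construct an architecture $\A_D$ such that realizability in $\A_D$ is decidable iff $D$ tiles the plane. The architecture is acyclic, its signals are Boolean, it has no delays, and every path in it visits at most three processes. Consequently, every sufficient condition for decidability that can be checked, or even just enumerated, misses some decidable architecture. The construction also separates two versions of the problem: there is an architecture for which realizability is decidable and realizability by finite-state processes is not.

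The main challenge is that the tiles have to be encoded in the wiring alone. In the usual undecidability proofs they are encoded in a specification. Here, when $D$ tiles the plane, we have to decide {\em all\/} specifications, including those that use the wires in ways we did not intend. We do this by showing that a tiling provides a communication protocol that gives every output all the power it could possibly have. With this protocol, $\A_D$ is equivalent to the decidable architecture of SGE. When there is no tiling, a specification that demands good communication exposes two internal processes with incomparable information.

Two constructions make this possible. The first lets an external specification impose constraints on wires that it cannot mention, by asking additional processes to decode inputs. The idea of enforcing constraints by decoding demands comes from network coding \cite{ACLY00,LL04}. In particular, our links and clause tests are close to the XOR checkers and set checkers of Li \cite{Li21}, who uses them in a reduction from periodic tiling. Undecidability in network coding \cite{Li21,Li22} relies on alphabets of unbounded size, whereas our alphabets are fixed and the unbounded resource is time. The second construction relates consecutive rounds, although the architecture has no delays. It forces every piece of old information that is sent to a certain process to pass through a memory cell, whose address has to be reproduced in the next round.

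We then apply the method to the well-connected architectures of \cite{GSZ09}, with delays, and show that they too cannot be classified. Finally, we consider topologies, in which the widths of the channels are left open. Here we do find a criterion, and it can be checked in polynomial time. One of its undecidable cases shows that SGE with at most four programs is undecidable. Our tiling games are variants of the game of \cite{PR90}, and the practice of occupying a channel with inputs that must be transmitted, or masking it with one-time pads, follows \cite{PR90,FS05,GSZ09}.

\section{Preliminaries}
All signals are Boolean, $\oplus$ is addition modulo $2$, and rounds are numbered $0,1,2,\ldots$. We use LTL with its usual semantics, writing $\GL$ for ``always'' and $\X$ for ``next''.

An {\em architecture\/} $\A$ consists of disjoint finite sets $I$, $W$, and $O$ of {\em inputs}, {\em wires}, and {\em outputs}, and a finite set of processes. Each process reads a subset of $I\cup W$, and each signal in $W\cup O$ is written by exactly one process. The graph that connects the writer of each wire to its readers is acyclic. When we say that a signal reads a set of signals, we mean that it is written by a process of its own, which reads this set.

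The {\em view\/} of a process in round $t$ consists of the values, in rounds $0,\ldots,t$, of the signals it reads. A {\em strategy\/} for $\A$ has, for each signal in $W\cup O$, a function from the views of its writer to $\{0,1\}$. It is {\em finite-state\/} if all these functions are computed by finite transducers. A {\em point\/} is a pair $(\xi,t)$ of an input sequence $\xi\in(2^I)^\omega$ and a round. A strategy determines the value $u(\xi,t)$ of every signal $u$ at every point. We write $u(t)$ when $\xi$ is clear. The {\em behavior\/} of the strategy is the induced map from input sequences to output sequences. Two architectures are {\em equivalent\/} if they have the same behaviors, and their finite-state strategies also have the same behaviors.

A {\em specification\/} is an LTL formula over $I\cup O$. A strategy {\em realizes\/} it if it holds for all input sequences. Let $\Real(\A)$ and $\FReal(\A)$ be the sets of specifications that are realized in $\A$ by some strategy and by some finite-state strategy, respectively.

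\begin{example}{\bf [A harmless fork]}
A process reads two inputs and has one wire to each of two relays. Each relay has one wire to a last process, which writes all the outputs. The relays form an information fork, so synthesis is undecidable for total specifications. Yet each relay can forward one input. Thus, for external specifications the architecture is equivalent to a single process.
\end{example}

A {\em pipeline\/} has processes $P_0,\ldots,P_m$, where $P_0$ reads the inputs, each other $P_i$ reads only wires written by $P_{i-1}$, and every process may write outputs. An {\em SGE architecture\/} has two processes and no wires: one reads a set $V\subseteq I$, the other reads all of $I$, and each writes some of the outputs \cite[Section VI]{KL25}.

\begin{theorem}[\cite{PR90,KV01,FS05}]\label{known}
If $\A$ is a pipeline or an SGE architecture, then $\Real(\A)=\FReal(\A)$, and this set is decidable. The same holds for $\omega$-regular specifications.
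\end{theorem}

A {\em tile set\/} is a finite nonempty set $D$ with relations $\mathit{Hor},\mathit{Ver}\subseteq D^2$. It {\em tiles the plane\/} if there is $\tau:\mathbb Z^2\to D$ with $(\tau(i,j),\tau(i+1,j))\in\mathit{Hor}$ and $(\tau(i,j),\tau(i,j+1))\in\mathit{Ver}$ for all $i,j$. By compactness, it suffices to tile arbitrarily large squares. It {\em tiles periodically\/} if some such $\tau$ depends only on its arguments modulo some $N\geq1$. The tile sets that do not tile the plane are recursively enumerable (r.e.), and so are those that tile periodically.

\begin{theorem}[\cite{Ber66,GK72}]\label{tiles}
No decidable set contains all the tile sets that tile periodically and none of those that do not tile the plane. In particular, some tile set tiles the plane but does not tile periodically.
\end{theorem}

For $d\subseteq I$, {\em flipping $d$ at $(\xi,t)$\/} means complementing the inputs in $d$ in round $t$ only. Given a strategy and a signal $u$, let $\Delta_du(\xi,t)$ be $1$ if this flip changes the value of $u$ in round $t$, and $0$ otherwise. We write $+$ for the symmetric difference of sets, identify an input with its singleton, and use $\equiv$ for equality at all points. Flips commute, and each is its own inverse. Hence,
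\begin{gather}
\Delta_{d+e}u\equiv\Delta_du\oplus\Delta_eu\oplus\Delta_d\Delta_eu,\label{chain}\\
\Delta_d\Delta_eu\equiv\Delta_e\Delta_du,\qquad\Delta_d\Delta_du\equiv0.\label{commute}
\end{gather}
In particular, if $\Delta_eu$ is a constant $b$, then $\Delta_{d+e}u\equiv\Delta_du\oplus b$.

\section{Constraining the Wires}\label{sec compile}
In this section we show how an external specification can enforce constraints on the inside of an architecture. It is important that, as long as the constraints hold, the processes that enforce them learn all the inputs.

A {\em scheme\/} consists of the following.
\begin{itemize}
\item An architecture $\N$ with a set $J$ of inputs, and an input $\pad(w)\in J$ for each wire $w$.
\item A finite set of {\em probes}. A probe is an additional signal that reads some inputs and wires of $\N$, and is read by no process.
\item A finite set of {\em constraints}. A constraint is a Boolean combination of one or more {\em atoms\/} of the forms $\Delta_dw$, $\alpha$, and $\Delta_d\alpha$, for wires $w$, probes $\alpha$, and sets $d\subseteq J$.
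\end{itemize}
A strategy for the scheme is a strategy for $\N$ and for the probes. It is {\em padded\/} if $\Delta_{\pad(w)}w\equiv1$ for every wire $w$. Given a strategy, each constraint is true or false at each point.

\begin{theorem}\label{compile}
Given a scheme, we can construct an architecture $\A$ that extends $\N$ by new signals and processes, a specification $\base$, and, for every constraint $C$, a propositional formula $\ok_C$ over the inputs and outputs of $\A$, such that the following hold.
\begin{enumerate}
\item Every strategy for $\A$ that realizes $\base$ induces a padded strategy for the scheme that agrees with it on $\N$. If $\ok_C$ holds in round $t$ for all input sequences whose projection on $J$ is $\xi$, then $C$ holds at $(\xi,t)$ in the induced strategy.
\item Every padded strategy for the scheme induces a strategy for $\A$ that agrees with it on $\N$, realizes $\base$, and makes $\ok_C$ true wherever $C$ holds. If all the constraints hold at all points, then the writer of each new output can compute all the current inputs of $\A$ from its view.
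\end{enumerate}
If the given strategy is finite-state, then so are the induced strategy and the computation in (2).
\end{theorem}

\begin{proof}
We first replace the probes by wires. For a probe $\alpha$, add inputs $r_\alpha,s_\alpha$ and a wire $w_\alpha$ that reads them and the signals read by $\alpha$. Let $\pad(w_\alpha)=r_\alpha$. In the constraints, replace $\alpha$ by $\Delta_{s_\alpha}w_\alpha$, and replace $\Delta_d\alpha$ by
\[\Delta_{d+s_\alpha}w_\alpha\oplus\Delta_dw_\alpha\oplus\Delta_{s_\alpha}w_\alpha,\]
which equals $\Delta_d\Delta_{s_\alpha}w_\alpha$ by \eqref{chain}. A strategy for $w_\alpha$ induces one for $\alpha$: take $\Delta_{s_\alpha}w_\alpha$ on the input sequence in which the new inputs are always $0$. This value depends only on the view of $\alpha$. Conversely, a strategy for $\alpha$ induces the strategy $w_\alpha=r_\alpha\oplus(s_\alpha\wedge\alpha)$, for which $\Delta_{r_\alpha}w_\alpha\equiv1$ and $\Delta_{s_\alpha}w_\alpha\equiv\alpha$. It therefore suffices to prove the theorem for schemes without probes, and we again call the set of inputs $J$.

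\smallskip\noindent{\em The construction.}
For every atom $a=\Delta_dw$ in the constraints, add inputs $r_a,s_a$ and a wire $m_a$ that reads $J\cup\{r_a,s_a\}$. Let $I$ be the resulting set of inputs. For every two distinct $z,z'\in I$, add a {\em link}, which is a wire $\ell_{z,z'}$ that reads $z$ and $z'$.

A {\em test\/} is a pair $(e,U)$ of a nonempty set $e\subseteq I$ and a set $U$ of wires. It {\em passes\/} at a point if $\Delta_eu=1$ there for some $u\in U$. The {\em basic\/} tests are $(z,\{\ell_{z,z'}\})$ and $(z',\{\ell_{z,z'}\})$ for every link, $(\pad(w),\{w\})$ for every wire $w$ of the scheme, and, for every atom $a=\Delta_dw$, the five tests
\begin{gather}
(r_a,\{m_a\}),\ (d+r_a,\{m_a\}),\ (\pad(w)+r_a,\{m_a\}),\label{t1}\\
(d+s_a+r_a,\{w,m_a\}),\label{t2}\\
(d+\pad(w)+s_a,\{w,m_a\}).\label{t3}
\end{gather}
Write every constraint as a conjunction of clauses, each of which mentions every atom of the constraint exactly once. Each clause has a {\em clause test\/} $(e,U)$. For every atom $a$ in the clause, $U$ contains $m_a$ and $e$ contains $s_a$. If $a$ occurs negatively, then $e$ also contains $r_a$.

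For every test $(e,U)$, choose $z_0\in e$ and add a process, called its {\em checker}. It reads the inputs in $I\setminus e$, the links $\ell_{z_0,z}$ for $z\in e\setminus\{z_0\}$, and the wires in $U$. It writes one new output $o$. Let $\good_{e,U}$ be the formula $o\leftrightarrow z_0$. We define $\base$ as the conjunction of $\GL\,\good_{e,U}$ over the basic tests, and $\ok_C$ as the conjunction of $\good_{e,U}$ over the clause tests of $C$.

\smallskip\noindent{\em The first claim.}
Suppose that $\good_{e,U}$ holds at a point, and also after flipping $e$ there. The checker then gives two different outputs. Its views agree on earlier rounds and on the inputs outside $e$, so one of the wires it reads changes. When $e$ is a singleton, these wires are just $U$. Thus, $\base$ implies that the tests of the links pass everywhere, and so $\Delta_{z+z'}\ell_{z,z'}\equiv0$. For a general $e$, it follows that the links $\ell_{z_0,z}$ do not change, and so the test passes at the point.

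Hence, all basic tests pass everywhere. In particular, the strategy is padded. Consider an atom $a=\Delta_dw$, and let $\mu_a=\Delta_{s_a}m_a$. By \eqref{t1},
\[\Delta_{r_a}m_a\equiv1,\qquad\Delta_dm_a\equiv0,\qquad\Delta_{\pad(w)}m_a\equiv0.\]
The wire $w$ does not depend on $r_a$ or $s_a$. So, \eqref{t2} says $a\vee\neg\mu_a$, and \eqref{t3} says $\neg a\vee\mu_a$. Therefore, $\mu_a\equiv a$.

Now let $(e,U)$ be a clause test. Of the inputs in $e$, the wire $m_a$ reads only $s_a$ and possibly $r_a$. Thus, $\Delta_em_a$ is the truth value of the literal of $a$ in the clause, and the test passes exactly where the clause holds. As $e$ is disjoint from $J$, flipping $e$ preserves the projection on $J$. The first claim follows.

\smallskip\noindent{\em The second claim.}
Let $\ell_{z,z'}=z\oplus z'$ and $m_a=r_a\oplus(s_a\wedge a)$. The writer of $m_a$ reads $J$, so it can compute $a$ by simulating the given strategy. For $a=\Delta_dw$, \eqref{commute} and padding give $\Delta_da\equiv0$ and $\Delta_{\pad(w)}a\equiv0$. So the tests \eqref{t1} pass everywhere, and $\mu_a\equiv a$. By the calculations above, all basic tests pass everywhere, and a clause test passes exactly where its clause holds.

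The inputs and links that a checker reads leave two candidates for the current input assignment, and they differ by $e$. The checker computes the values that $U$ would take for each candidate. If the test passes, then exactly one candidate matches what it reads. It outputs the value of $z_0$ in this candidate.

It remains to see that the checker knows enough of the past for this computation. The checker of a basic test knows all past inputs, by induction on the round. The checker of a clause test reads $J$, and the wires $m_a$ do not depend on past values of inputs outside $J$. This proves the second claim. All the simulations require only the current states of the given transducers, so they preserve finiteness.
\end{proof}

\section{On the Memory of the Probes}\label{sec memory}
A constraint speaks about a single round. In order to describe a tiling, we also need to compare consecutive rounds. Consider a scheme with inputs $x_1,x_2$ and two vectors of probes, $\cur$ and $\prev$, with values in $K=\{0,1\}^n$. Assume that these probes read only signals in $\{x_1,x_2\}$. We want to enforce
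\begin{equation}\label{mem}
\prev(\xi,t)=\cur(\xi,t-1)\quad\text{for all $\xi$ and all $t\geq1$.}
\end{equation}

We add the following {\em memory gadget}, in which $j$ ranges over $\{0,1\}$ and $k$ over $K$.
\begin{itemize}
\item Inputs $V=\{a,b_0,b_1,c\}$ and $p$.
\item Wires $g_j$ that read $V$, with $\pad(g_j)=c$.
\item An output $q$ that reads $g_0$, $g_1$, and $c$.
\item Wires $h_{k,j}$ that read $V\cup\{p,x_1,x_2\}$, with $\pad(h_{k,j})=p$.
\item For each $z\in V\cup\{g_0,g_1\}$, a probe $\hat z$ that reads only $z$.
\item Probes $\rho_{k,j}$ that read only $h_{k,j}$, and a probe $\pi$ that reads only $p$.
\end{itemize}
Its constraints are the following, for all $j$, $k$, and $z\in V$.
\begin{gather}
\Delta_z\hat z=1,\qquad\Delta_c\hat g_j=1,\qquad\Delta_p\rho_{k,j}=0,\tag{M1}\\
\cur\neq k\ \rightarrow\ \Delta_ah_{k,j}=0,\tag{M2}\\
\Big(\prev=k\wedge\bigwedge_{z\in V}\neg\hat z\Big)\rightarrow\hat g_j=\rho_{k,j}\oplus\pi.\tag{M3}
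\end{gather}
Intuitively, the probes $\rho_{k,0},\rho_{k,1}$ form a memory cell with address $k$. By (M2), the current value of $a$ can be stored only at the address $\cur$. By (M3), old information that is sent to $q$ is fetched from the address $\prev$.

Let $\relay$ be the specification that requires $q(t)=b_{c(t)}(t)\oplus a(t-1)$ for all $t$, where $a(-1)=0$. In LTL, it is $\neg\theta\wedge\GL(a\leftrightarrow\X\theta)$, for $\theta=q\oplus((\neg c\wedge b_0)\vee(c\wedge b_1))$.

\begin{lemma}\label{mem sound}
A padded strategy that realizes $\relay$ and satisfies (M1)--(M3) everywhere satisfies \eqref{mem}.
\end{lemma}

\begin{proof}
Let $f=(g_0\oplus c,\,g_1\oplus c)$. By padding, $f$ does not depend on the current value of $c$. Let $\eta$ be a view that the writer of $q$ can have before round $t$. Define $\Phi_\eta:\{0,1\}^2\to\{0,1\}^2$ so that component $i$ of $\Phi_\eta(f_0,f_1)$, for $i\in\{0,1\}$, is the value of $q$ when $\eta$ is followed by $g_0=f_0\oplus i$, $g_1=f_1\oplus i$, and $c=i$. By $\relay$, every input sequence that produces $\eta$ satisfies
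\begin{equation}\label{phi}
\Phi_\eta(f(t))=\big(b_0(t)\oplus a(t-1),\ b_1(t)\oplus a(t-1)\big).
\end{equation}
Since $b_0(t)$ and $b_1(t)$ are arbitrary, $\Phi_\eta$ is onto, and hence is a bijection.

Assume, towards a contradiction, that $k=\prev(\xi,t)\neq\cur(\xi,t-1)$. Obtain $\xi'$ from $\xi$ by flipping $a$ in round $t-1$. In each of $\xi$ and $\xi'$, reset the inputs of $V$ in round $t$ so that $\hat z(t)=0$ for all $z\in V$. By (M1), exactly one value of $z$ achieves this, and it is determined by the past of $z$. Thus, the two sequences still agree on $b_0$, $b_1$, $c$, $p$, $x_1$, and $x_2$. The premise of (M3) holds for $k$ in round $t$ in both.

We compare the two sides of its conclusion, starting with the left. The writer of $q$ has the same view before round $t-1$ in both sequences. In round $t-1$, the right-hand side of \eqref{phi} is the same in both, so $f(t-1)$ is the same too. Hence, the views also agree before round $t$. In round $t$ the right-hand sides of \eqref{phi} differ, so $g_j(t)$ differs for some $j$. By (M1), once the past of $g_j$ is fixed, $\hat g_j$ is a bijective function of the current value of $g_j$. So $\hat g_j(t)$ differs in the two sequences.

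On the other hand, by (M2), the wire $h_{k,j}$ has the same values in both sequences up to and including round $t-1$. Flipping $p$ in round $t$ changes $h_{k,j}$ and, by (M1), does not change $\rho_{k,j}$. So $\rho_{k,j}(t)$ is determined by the earlier values of $h_{k,j}$, and is the same in both sequences. So is $\pi(t)$. This contradicts (M3).
\end{proof}

Conversely, when \eqref{mem} holds, the constraints do not restrict the behavior of $q$ at all.

\begin{lemma}\label{mem complete}
Fix strategies for $\cur$ and $\prev$ that satisfy \eqref{mem}, and a function $F:(2^V)^+\to\{0,1\}$. The gadget has a padded strategy that satisfies (M1)--(M3) everywhere and in which $q$ is given by $F$. It is finite-state if $F$, $\cur$, and $\prev$ are.
\end{lemma}

\begin{proof}
Let $f_j(t)$ be the value of $F$ on the history of $V$ up to round $t$, with $c(t)$ replaced by $j$. Set $g_j=c\oplus f_j$ and $q=g_c\oplus c$. Then $q$ is given by $F$.

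Let $n_j(t)$, for $t\geq-1$, be the value that $g_j$ would take in round $t+1$ if all the inputs in $V$ were $0$ in that round. It is determined by the history of $V$ up to round $t$. Set $h_{k,j}(t)=p(t)\oplus n_j(t)$ if $\cur(t)=k$, and $h_{k,j}(t)=p(t)$ otherwise. Each probe $\hat z$ copies $z$. For $t\geq1$, set $\rho_{k,j}(t)=h_{k,j}(t-1)$ and $\pi(t)=p(t-1)$. Finally, set $\rho_{k,j}(0)=n_j(-1)$ and $\pi(0)=0$.

Padding, (M1), and (M2) are immediate. If the premise of (M3) holds in round $t$, then both sides of its conclusion equal $n_j(t-1)$, where for $t\geq1$ we use \eqref{mem}.
\end{proof}

\section{The Classification Problem}
We use two tiling games. The first is described by the specification, and is the source of undecidability. The second is built into the architecture, and determines whether the first can be enforced.

\subsection{A game in the specification}
Let $\A_0$ be the architecture with two isolated processes in which process $n\in\{1,2\}$ reads a vector $y_n$ of three inputs and writes a vector $Y_n$ of two outputs. We read $Y_n$ as an answer in $\{<,=,>\}$, using a fixed surjection. The {\em query\/} $(i,j,k)$ is the input sequence in which the three signals of $y_n$ are $0^i1^\omega$, $0^j1^\omega$, and $0^k1^\omega$. It asks how $k$ compares with the tile in position $(i,j)$.

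For a tile set $E=\{0,\ldots,m\}$, we impose the following on the two answers, for all $i,j\geq0$ and $k,l\in E$.
\begin{itemize}
\item If both queries are $(i,j,k)$, then the answers are equal. They are not $>$ if $k=0$, and not $<$ if $k=m$.
\item If the queries are $(i,j,k)$ and $(i,j,k+1)$, with $k<m$, then the answers are not $(<,>)$.
\item If the queries are $(i,j,k)$ and $(i+1,j,l)$ with $(k,l)\notin\mathit{Hor}$, or $(i,j,k)$ and $(i,j+1,l)$ with $(k,l)\notin\mathit{Ver}$, then the answers are not $(=,=)$.
\end{itemize}
LTL can say that a signal has the form $0^i1^\omega$, that two signals rise in the same round or in consecutive rounds, and that a signal rises in a given round $k$. So these requirements form a finite computable set of {\em rules\/} $(\chi,\sigma)$, where $\chi$ is an LTL formula over $y_1,y_2$ and $\sigma$ is a forbidden pair of answers. Let $\on$ be the conjunction of the six inputs. Strategies for $Y_1,Y_2$ {\em obey the rules in round $t$\/} if, for every rule $(\chi,\sigma)$ and every input sequence that satisfies $\chi$ and has $\on$ true in round $t$, the answers in round $t$ are not $\sigma$.

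\begin{lemma}\label{query}
If $E$ tiles periodically, then some finite-state strategies obey the rules in all rounds. If some strategies obey the rules in infinitely many rounds, then $E$ tiles the plane.
\end{lemma}

\begin{proof}
Given a tiling $\tau$ with period $N$, each process counts $i$ and $j$ modulo $N$ and $k$ up to $m$. Once its three signals are true, it compares $k$ with $\tau(i,j)$.

Conversely, suppose that the rules are obeyed in a round $t\geq m$. For $i,j\leq t$, let $\tau(i,j)$ be the least $k\in E$ for which the common answer to $(i,j,k)$ in round $t$ is not $<$. By the first two items, this $k$ exists and the answer is $=$. By the third, $\tau$ tiles the square $\{0,\ldots,t\}^2$.
\end{proof}

By Theorem~\ref{tiles}, it follows that $\Real(\A_0)$ and $\FReal(\A_0)$ are undecidable, as in \cite{PR90}.

\subsection{A game in the architecture}
Given a tile set $D$, we define a scheme $\mathcal S_D$ with inputs $x_1,x_2,y_1,y_2$ and no wires. Its probes are the following, for $n\in\{1,2\}$.
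\begin{itemize}
\item A probe $\hat x_n$ and a vector $T_n$ of probes, which read only $x_n$. We read $T_n$ as a tile of $D$, using a fixed surjection.
\item Probes $e$ and $v$, which read $x_1$ and $x_2$.
\item A vector $\prev=(\hat x_1',\hat x_2',T_1',T_2',e',v')$ of probes that read $x_1$ and $x_2$. It has the same shape as the vector $\cur=(\hat x_1,\hat x_2,T_1,T_2,e,v)$.
\item A vector $Y_n$ of two probes, which read only $y_n$.
\end{itemize}
Let $\legal$ be the conjunction of the following formulas.
\begin{gather}
\big((\hat x_1\wedge\hat x_2)\vee(e'\wedge\neg\hat x_1\wedge\neg\hat x_2)\big)\rightarrow e,\tag{L1}\\
\big((\hat x_1'\wedge\neg\hat x_1\wedge\hat x_2)\vee(v'\wedge\neg\hat x_1\wedge\neg\hat x_2)\big)\rightarrow v,\tag{L2}\\
\neg\hat x_1\rightarrow(T_1',T_1)\in\mathit{Hor},\tag{L3}\\
(e\rightarrow T_1=T_2)\wedge(v\rightarrow(T_1,T_2)\in\mathit{Ver}).\tag{L4}
\end{gather}
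The constraints of $\mathcal S_D$ are
\begin{equation}
\Delta_{x_1}\hat x_1=1,\qquad\Delta_{x_2}\hat x_2=1,\tag{M0}
\end{equation}
and, for each of the nine pairs $\sigma$ of answers,
\[C_\sigma:\quad\legal\vee(Y_1,Y_2)\neq\sigma.\]
Where $\legal$ holds, so do all the constraints $C_\sigma$. Elsewhere one of them must fail, and a specification can restrict which.

We add the memory gadget to $\mathcal S_D$ and apply Theorem~\ref{compile}. Let $\A_D$ be the resulting architecture. Its outputs are $q$ and the outputs of the checkers.

\begin{theorem}\label{main}
The set $\Real(\A_D)$ is decidable iff $D$ tiles the plane. The set $\FReal(\A_D)$ is decidable iff $D$ tiles periodically.
\end{theorem}

\begin{proof}
We start with decidability. Let $\tau$ be a tiling by $D$. Imagine a round $-1$ in which $x_1=x_2=1$, and let $i_n(t)$ be the last round, up to $t$, in which $x_n=1$. For $t\geq-1$, set $\hat x_n(t)=x_n(t)$ and $T_n(t)=\tau(t,i_n(t))$. Let $e(t)$ hold iff $i_2(t)=i_1(t)$, and let $v(t)$ hold iff $i_2(t)=i_1(t)+1$. Set $\prev(t)=\cur(t-1)$ for $t\geq0$, and let $Y_1,Y_2$ be constant. Then (M0) and $\legal$ hold everywhere. In fact, (L1) and (L2) are equivalences, so $e$ and $v$ are finite-state. If $\tau$ is periodic, then all these probes are finite-state.

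Let $\A'$ be the SGE architecture with the inputs and outputs of $\A_D$ in which one process reads $V$ and writes $q$, and the other reads all the inputs and writes the other outputs. Every behavior of $\A_D$ is a behavior of $\A'$, since only the inputs in $V$ have a path to $q$.

Conversely, consider a strategy for $\A'$. By Lemma~\ref{mem complete}, the probes above extend to a padded strategy for the scheme that satisfies all the constraints everywhere and produces the required values of $q$. By Theorem~\ref{compile}(2), the wires of $\A_D$ can then be driven so that every checker learns all the inputs in every round. No process reads the outputs of the checkers, so each checker is free to compute its output as in $\A'$. Thus, $\Real(\A_D)=\Real(\A')$, which is decidable by Theorem~\ref{known}. If $\tau$ is periodic, then the simulation preserves finiteness, and $\FReal(\A_D)=\Real(\A')$ as well.

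We turn to undecidability. For a tile set $E$, let $\varphi_E$ be the conjunction of $\base$, $\relay$, the formulas $\GL\,\ok_C$ for the constraints $C$ in (M0)--(M3), and the formulas
\[\chi\rightarrow\GL(\on\rightarrow\ok_{C_\sigma})\]
for the rules $(\chi,\sigma)$ of $E$. We prove three claims.
\begin{enumerate}
\item[(a)] If $E$ tiles periodically, then $\varphi_E\in\FReal(\A_D)$.
\item[(b)] If $\varphi_E\in\Real(\A_D)$, then $D$ or $E$ tiles the plane.
\item[(c)] If $\varphi_E\in\FReal(\A_D)$, then $D$ tiles periodically or $E$ tiles the plane.
\end{enumerate}
These suffice. If $D$ does not tile the plane, then by (a), (b), and Theorem~\ref{tiles}, the set $\{E:\varphi_E\in\Real(\A_D)\}$ is undecidable. If $D$ does not tile periodically, then (a) and (c) give the same for $\FReal(\A_D)$.

For (a), take $Y_1,Y_2$ from Lemma~\ref{query}. Let $\hat x_n=x_n$, let $T_1,T_2,e,v$ be constant, and define $\prev$ by \eqref{mem}, with an arbitrary initial value. Apply Lemma~\ref{mem complete} to the function that $\relay$ prescribes. Then (M0)--(M3) hold everywhere, and $C_\sigma$ holds wherever a rule forbids $\sigma$. By Theorem~\ref{compile}(2), we get a finite-state strategy that realizes $\varphi_E$.

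For (b) and (c), consider a strategy that realizes $\varphi_E$, and the padded strategy that it induces by Theorem~\ref{compile}(1). The latter satisfies (M0)--(M3) everywhere and realizes $\relay$. By Lemma~\ref{mem sound}, it satisfies \eqref{mem}. Call a round {\em faulty\/} if $\legal$ fails in it for some input sequence.

The value of $\legal$ depends only on $x_1,x_2$, whereas the rules and the answers depend only on $y_1,y_2$. So for a faulty round $t$, we can combine sequences for $x_1,x_2$ that violate $\legal$ in round $t$ with arbitrary sequences for $y_1,y_2$. Whenever a rule $(\chi,\sigma)$ applies, Theorem~\ref{compile}(1) gives $C_\sigma$, and hence $(Y_1,Y_2)\neq\sigma$. Thus, $Y_1,Y_2$ obey the rules in every faulty round. If there are infinitely many such rounds, then $E$ tiles the plane by Lemma~\ref{query}.

Suppose now that no round from $t_0\geq1$ on is faulty. By (M0), we can choose $x_n$ round by round so as to obtain any sequence of values of $\hat x_n$. Let $\xi_n^i$ be the choice for which $\hat x_n$ is $0^i10^\omega$. For $t\geq i\geq t_0$, let $\tau(t,i)$ be the value of $T_1$ in round $t$ on $\xi_1^i$. We use \eqref{mem} to interpret the primed probes.
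\begin{itemize}
\item By (L3), $(\tau(t-1,i),\tau(t,i))\in\mathit{Hor}$ for $t>i$.
\item On $(\xi_1^i,\xi_2^i)$, (L1) makes $e$ true from round $i$ on. By (L4), the value of $T_2$ on $\xi_2^i$ in a round $t\geq i$ is $\tau(t,i)$.
\item On $(\xi_1^i,\xi_2^{i+1})$, (L2) makes $v$ true from round $i+1$ on. By (L4), $(\tau(t,i),\tau(t,i+1))\in\mathit{Ver}$ for $t>i$.
\end{itemize}
The domain of $\tau$ contains arbitrarily large squares, so $D$ tiles the plane. This proves (b).

Finally, suppose that the strategy is also finite-state. A finite transducer can then recover $x_1$ from $\hat x_1$, by trying both values in each round. So some finite transducer outputs $\tau(i+n,i)$ on reading $0^i10^n$. Its transition function $\delta$ on the letter $0$ satisfies $\delta^N=\delta^{2N}$ for some $N\geq t_0$. Hence, when $i$ and $t-i$ both exceed $N$, the tile $\tau(t,i)$ depends only on $t$ and $i$ modulo $N$. This region contains arbitrarily large squares, so $D$ tiles periodically. This proves (c).
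\end{proof}

Together with Theorem~\ref{tiles}, we obtain the following.

\begin{corollary}\label{nocriterion}
\begin{enumerate}
\item The set of architectures $\A$ for which $\Real(\A)$ is decidable is not r.e. The set of those for which $\FReal(\A)$ is undecidable is not r.e.
\item No algorithm separates the architectures for which both problems are decidable from those for which both are undecidable.
\item There is an architecture $\A$ for which $\Real(\A)$ is decidable and $\FReal(\A)$ is undecidable.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorem survives the usual changes to the model. Suppose that a signal may have only one reader. We insert a repeater that reads the signal and writes one copy for each of its readers. This gives an equivalent architecture, since a reader of the original signal can simulate any strategy of the repeater.

Suppose instead that every process has a delay of one round. We insert repeaters so that the processes are arranged in $L$ layers, each reading only the previous layer, with all the outputs in the last. The behaviors are then the original ones, shifted by $L$ rounds and preceded by an arbitrary constant prefix. For undecidability, we replace each output $o$ by $\X^Lo$. For decidability, we try all prefixes, and undo the shift in the specification, which remains $\omega$-regular.
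\end{remark}

\subsection{Well-connected architectures}
In the model of \cite{GSZ09}, different processes may have different delays. An architecture is {\em well connected\/} if, for each output separately, the wires have memoryless strategies that let its writer recover every input connected to it, with the least delay of a path from that input. For a signal $u$, let $u^-$ be a wire written by a process with delay one that reads only $u$. As with repeaters, we may assume that $u^-(0)=0$ and $u^-(t+1)=u(t)$. All other processes below have no delay.

\begin{theorem}\label{wc}
Given $D$, we can construct a well-connected architecture $\B_D$ with delays such that Theorem~\ref{main} holds with $\B_D$ in place of $\A_D$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{compile} to $\mathcal S_D$, without the memory gadget. For each probe $\alpha$ in $\cur$ and the corresponding probe $\beta$ in $\prev$, add the basic tests
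\[(\{s_\beta,s_\alpha^-,r_\alpha^-\},\{w_\alpha^-,w_\beta\}),\quad(\{s_\beta,r_\beta,s_\alpha^-\},\{w_\alpha^-,w_\beta\}),\]
both with $z_0=s_\beta$. Add also links from $s_\beta$ to $s_\alpha^-$ and to $r_\alpha^-$, each with its two basic tests. Flipping $z^-$ in a round $t\geq1$ means flipping $z$ in round $t-1$. Checkers are built as before, except that the checker of a test that flips $z^-$ does not read $z$. We extend $\base$ accordingly. When $z_0=z^-$, the requirement is written $\GL(z\leftrightarrow\X o)$.

If a test flips $z^-$, then every path from $z$ to its checker has a delay, so the flip is invisible to the checker before round $t$. Hence, by the argument for Theorem~\ref{compile}(1), $\base$ implies that the new tests pass in all rounds $t\geq1$. For the induced probes, the two displayed tests say $\neg\alpha(t-1)\vee\beta(t)$ and $\alpha(t-1)\vee\neg\beta(t)$. So $\base$ implies \eqref{mem}.

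Conversely, suppose that \eqref{mem} holds and the wires are driven as in Theorem~\ref{compile}(2). Then the new tests pass in all rounds $t\geq1$, and so each new checker recovers the signals that its test flips. In round $0$ it recovers them from the links, since the delayed signals are $0$. These two facts replace Lemmas~\ref{mem sound} and~\ref{mem complete} in the proofs of (a)--(c), with $\relay$ and (M1)--(M3) omitted from $\varphi_E$.

When $D$ tiles the plane, the probes defined in the proof of Theorem~\ref{main} let every checker learn every input $z$. It does so with delay one if its test flips $z^-$, and immediately otherwise. No strategy gives it more. So the behaviors of $\B_D$ are those of a single controller that knows all past inputs and, before each round, announces for each output a Boolean function of the inputs that this output learns immediately. There are finitely many such functions. Realizability thus reduces to ordinary LTL synthesis, which is decidable and has finite-state solutions \cite{PR89}. For a periodic tiling, the resulting strategy for $\B_D$ is finite-state.

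It remains to check that $\B_D$ is well connected. In every test $(e,U)$, some wire in $U$ reads an element of $e$, and we choose such an element as $z_0$. To serve this checker alone, let that wire copy $z_0$, and let each link $\ell_{z_0,z}$, for $z\in e\setminus\{z_0\}$, copy $z$. The checker reads the other inputs directly.
\end{proof}

\section{On the Widths of the Channels}
We return to architectures without delays. The architecture $\A_D$ depends on the exact capacities of its wires. In this section we show that if we ask about all capacities at once, then a criterion does exist.

\subsection{Bounding the number of programs}
For $n\geq2$, let $\mathcal H_n$ be the following architecture. Process $P_1$ reads $y_1$, an input $z$, and a vector $p$ of $n$ inputs. It writes a vector $m$ of $n$ wires, and no outputs. Process $P_2$ reads $m$, $y_2$, and another vector $y_1'$ of three inputs. It writes $Y_2$ and two vectors $o$ and $u$ of $n$ outputs each.

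\begin{lemma}\label{helper}
Both $\Real(\mathcal H_n)$ and $\FReal(\mathcal H_n)$ are undecidable.
\end{lemma}

\begin{proof}
We reduce from $\A_0$. Given a specification $\varphi$ for $\A_0$, let $\varphi'$ require the following. If $z(0)=1$, then always $o=p$. If $z(0)=0$, then
\begin{enumerate}
\item[(i)] if always $y_1'=y_1$, then $o(0)=p(0)$ and $o(t+1)=p(t+1)\oplus u(t)$ for all $t$, and
\item[(ii)] $\varphi$ holds when $Y_1(t)$ is replaced by the first two bits of $o(t+1)\oplus p(t+1)$.
\end{enumerate}
Suppose that $(F_1,F_2)$ realizes $\varphi$, and extend the answers of $F_1$ by zeros to $n$ bits. Process $P_1$ sends $p$ in round $0$, and in all rounds if $z(0)=1$. Otherwise, it sends the sum of $p$ and the previous answer of $F_1$ on $y_1$. Process $P_2$ outputs $o=m$, $u=F_1(y_1')$, and $Y_2=F_2(y_2)$. This realizes $\varphi'$.

Conversely, suppose that $\varphi'$ is realized. Fix sequences for $y_1$ and $z$, and take $y_1'=y_1$ and $y_2=0$. Given the past, $o(t)$ is an injective function of $p(t)$. So $m(t)$ is an injective, and hence bijective, function of $p(t)$. Thus, for all $y_1$ and $z$, some sequence for $p$ makes $m$ constantly $0$. Doing so with $z(0)=1$ shows that when $m$ is constantly $0$, the sequence $o$ does not depend on $y_1'$ or $y_2$.

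Now fix $m$ to be constantly $0$ in the strategy of $P_2$. Let $F_1(y_1)$ be the first two bits of $u$ when $y_1'=y_1$ and $y_2=0$. Let $F_2(y_2)$ be the value of $Y_2$ when $y_1'=0$. Given $y_1$, take $z=0$ and the sequence for $p$ that makes $m$ constantly $0$. The sequence $o\oplus p$ does not depend on $y_1'$ or $y_2$. By (i), its first two bits in round $t+1$ are the answer of $F_1$ in round $t$. By (ii), applied with $y_1'=0$ and arbitrary $y_2$, the pair $(F_1,F_2)$ realizes $\varphi$. Both directions preserve finiteness.
\end{proof}

In SGE \cite{KL25}, a finite transducer reads the visible inputs and issues in each round a program of type $M\times2^H\to M\times2^G$. Here $M$ is a finite memory, and $H$ and $G$ are the hidden inputs and guided outputs. The problem is decidable even when the size of $M$ is not bounded in advance \cite{KL25}.

\begin{corollary}
If the size of $M$ is not bounded in advance, then SGE with at most four distinct programs is undecidable, even when all the outputs are guided.
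\end{corollary}

\begin{proof}
Let the inputs of $P_1$ in $\mathcal H_2$ be visible and those of $P_2$ be hidden. A solution with at most four programs is the same as a finite-state strategy for $\mathcal H_2$: the wires carry the index of the program, and $M$ is the state space of $P_2$.
\end{proof}

\subsection{A criterion for topologies}
A {\em topology\/} is a nonempty directed acyclic graph of processes, some marked as {\em input processes\/} and some as {\em output processes}. We assume that every process lies on a path, possibly of length zero, from an input process to an output process. An {\em instance\/} of the topology is an architecture that gives each edge a positive number of wires, each input process a positive number of private inputs, and each output process a positive number of outputs. When there is a single input process $S$, we say that $P$ {\em dominates\/} $Q$ if every path from $S$ to $Q$ visits $P$.

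\begin{theorem}\label{topology}
Suppose that a topology has exactly one input process, and that of every two output processes, one dominates the other. Then every instance is equivalent to a pipeline, and so $\Real$ and $\FReal$ are decidable for it. Every other topology has an instance for which both are undecidable.
\end{theorem}

\begin{proof}
For the first claim, let $P_0$ be the input process, and let $P_1,\ldots,P_m$ be the output processes other than $P_0$, in the order of domination. Let $W_i$ be a smallest set of wires that separates $P_{i-1}$ from $P_i$. Consider the pipeline with $|W_i|$ wires from $P_{i-1}$ to $P_i$.

By Menger's theorem, the instance has $|W_i|$ wire-disjoint paths from $P_{i-1}$ to $P_i$. By acyclicity, paths for different indices share no wire. So the instance can simulate the pipeline. Conversely, every path from $P_0$ to $P_i$ crosses $W_i$, so the view of $P_i$ can be computed from the values of $W_i$. Each wire in $W_i$ lies on a path from $P_{i-1}$ to $P_i$. By domination and acyclicity, every path from $P_0$ to this wire visits $P_{i-1}$. So the values of $W_i$ can be computed from the view of $P_{i-1}$. The pipeline can therefore simulate the instance by transmitting these values. Both simulations preserve finiteness.

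We continue to the second claim. An edge whose width we do not specify is made wide enough to forward everything required of it. Inputs that a specification does not mention can be fixed to $0$, and outputs that it does not mention can be ignored.

Assume first that there are two input processes $S_1$ and $S_2$, named so that there is no path from $S_2$ to $S_1$. If no output process is reachable from both, choose one that is reachable from each. This reproduces $\A_0$. Otherwise, let $P$ be an output process reachable from both, and note that $P\neq S_1$. Give two wires to each edge that leaves $S_1$ and lies on a path to $P$, and let $n$ be their total number. The values of these wires depend only on the inputs of $S_1$. They can be forwarded to $P$, along with the inputs of $S_2$, and together these signals determine the view of $P$. This reproduces $\mathcal H_n$, and Lemma~\ref{helper} applies.

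Assume now that there is one input process $S$, and output processes $P_1$ and $P_2$ neither of which dominates the other. Name them so that there is no path from $P_2$ to $P_1$. Give three wires to each edge that enters $P_2$, and let $n_2$ be their total number. Give the edges that enter $P_1$ a total of $n_1\geq n_2$ wires. Let $S$ read $y_1$, $y_2$, and inputs $p_1,\ldots,p_{n_1-3}$. Process $P_i$ writes $Y_i$ and $n_i$ further outputs. Given a specification $\varphi$ for $\A_0$, we require $\varphi$, and we require these further outputs to copy $y_i$ and $p_1,\ldots,p_{n_i-3}$.

The copying can be implemented. Every predecessor of $P_1$ is reached from $S$ by a path that avoids $P_1$ and $P_2$, so it can learn all the inputs. Every predecessor of $P_2$ can learn all the $p_j$, through $P_1$ if necessary. One of them is reached by a path that avoids $P_1$. It sends $y_2$, and the others send $p_1,\ldots,p_{n_2-3}$. So a solution for $\A_0$ gives a solution here.

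Conversely, in every solution, $P_i$ reads $n_i$ wires and copies $n_i$ inputs. Its strategy maps the views of each length onto the equally many histories of these inputs, and so this map is a bijection. Thus, once the $p_j$ are fixed to $0$, the output $Y_i$ depends only on $y_i$. It can be computed by simulating the whole system with all other inputs set to $0$. This gives a solution for $\A_0$, which is finite-state if the given one is.
\end{proof}

\section{Discussion}
For total specifications, decidability is determined by which signals the processes read. For external specifications, it depends on what the processes are able to tell each other. We have shown that this ability can hinge on an undecidable problem, even in a finite Boolean network. Thus, an effective criterion has to restrict the architectures, as in \cite{GSZ09}, or abstract from their capacities, as in Theorem~\ref{topology}. We mention two questions that we leave open.

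\vspace{2mm}
{\bf Degrees of undecidability.}
Corollary~\ref{nocriterion} does not determine the exact place of the classification problem in the arithmetical hierarchy. We also do not know whether realizability in a fixed architecture can have an intermediate Turing degree. A construction of such an architecture would have to account for all specifications in a network where perfect communication is impossible.

\vspace{2mm}
{\bf Classes that admit a criterion.}
Theorem~\ref{wc} uses delays, and the architectures of Theorem~\ref{main} are not well connected. This leaves the case of well-connected architectures without delays. It would also be interesting to extend Theorem~\ref{topology} to topologies with broadcast channels, cycles, or delays.

\end{document}
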